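# The exact weight condition for multilinear pseudo-differential operators of $S_{0,0}$-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Miyachi and Tomita characterized the weights $V$ for which all $N$-linear pseudo-differential operators with symbols in $S^V_{0,0}$ are bounded on $L^2$-based amalgam spaces. We give a necessary and sufficient condition on $V$ for Lebesgue spaces, local Hardy spaces, $bmo$, and the amalgam spaces built on them. In the Lebesgue scale we find the largest rearrangement-invariant class of such weights, which at certain exponents is not a Lorentz space $\ell^{q,s}$. We also evaluate the condition for radial weights, which settles the $L^1$ and $L^\infty$ endpoints for $S^m_{0,0}$. Finally, we determine the smoothness required of the symbol.

## 1. Introduction

Let $n,N\ge1$, $Q=[-\frac12,\frac12)^n$, $\langle x\rangle=1+|x|$ and $e_k(x)=e^{2\pi ik\cdot x}$. Put $\hat f(\xi)=\int f e_{-\xi}$ and
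$$T_\sigma(f_1,\dots,f_N)(x)=\int_{(\mathbb R^n)^N}\sigma(x,\xi)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_N)}\prod_{j=1}^N\hat f_j(\xi_j)\,d\xi .$$
This differs from the normalization of [1] only by a dilation of $x$. Boundedness always refers to Schwartz inputs.

A *weight* is a bounded function $V:(\mathbb Z^n)^N\to[0,\infty)$ that is not identically zero. The class $S^V_{0,0}$ consists of the smooth $\sigma$ such that $|\partial^\alpha_{x,\xi}\sigma(x,\xi)|\le C_\alpha V(\nu)$ for $\xi\in\nu+Q^N$ and all $\alpha$. The weight $\langle\nu\rangle^m$ gives the Hörmander class $S^m_{0,0}$.

For $\nu=(\nu_1,\dots,\nu_N)$ we always write $\nu_0=-(\nu_1+\dots+\nu_N)$. Any $N$ of the vectors $\nu_0,\dots,\nu_N$ determine $\nu$. Set
$$\Lambda_V(A_0,\dots,A_N)=\sum_\nu V(\nu)\prod_{j=0}^N|A_j(\nu_j)| .$$

### 1.1. Previous results

The main theorem of Kato, Miyachi and Tomita [1] is the following. If $1/r\le\sum 1/r_j$, then all operators with symbols in $S^V_{0,0}$ map $\prod_j(L^2,\ell^{r_j})$ to $(L^2,\ell^r)$ if and only if $\Lambda_V$ is bounded on $\ell^2\times\dots\times\ell^2$. The strongest later results that I know of are these.

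* **General weights, $N=2$.** The same authors [2] proved an analogous characterization for the Wiener amalgam spaces $W^{p,q}$. They deduced a sufficient condition for Lebesgue spaces, namely (2) below. They also showed that weights in a certain $\ell^q$ satisfy it, as do weights in $\ell^{q,\infty}$ in part of the range. This extended [7, 8, 9].
* **Transference, $N=2$.** In [4] they showed that a lattice bump multiplier is bounded on Lebesgue amalgam spaces if and only if the corresponding periodic multiplier is bounded.
* **Power weights.** In [3] they found the critical order of $S^m_{0,0}$ on local Hardy spaces for every $N$, extending [6]. Kato [5] proved this boundedness for symbols of limited Besov smoothness.

### 1.2. The characterization

Each input space $X_j$ is one of $L^{p_j}$ $(1\le p_j\le\infty)$, $h^{p_j}$ $(0<p_j\le1)$ or $bmo$. The target $Y$ is one of $L^p$ $(0<p\le\infty)$, $h^p$ $(0<p\le1)$ or $bmo$.

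Fix $0\le\eta\in C_c^\infty((-1,1)^n)$ whose translates $\eta_\mu=\eta(\cdot-\mu)$, $\mu\in\mathbb Z^n$, sum to $1$. Define
$$\|f\|_{(X,\ell^r)}=\big\|\,\|\eta_\mu f\|_X\big\|_{\ell^r_\mu}.$$
For $X=L^p$ this is the usual amalgam space. Moreover $(L^p,\ell^p)=L^p$, $(h^p,\ell^p)=h^p$ and $(bmo,\ell^\infty)=bmo$; for $h^p$ this is the localization principle [11, §2.4.7]. We fix $r,r_j\in(0,\infty]$ and write $\|T_\sigma\|$ for the norm of
$$T_\sigma:(X_1,\ell^{r_1})\times\dots\times(X_N,\ell^{r_N})\to(Y,\ell^r).$$

To these spaces we attach *reduced spaces* $Z_0,\dots,Z_N$:

| Given space | Reduced space |
|---|---|
| $X_j=L^{p_j}$ or $h^{p_j}$, with $p_j\le2$ | $Z_j=X_j$ |
| $X_j=L^{p_j}$ with $p_j>2$, or $bmo$ | $Z_j=L^2$ |
| $Y=L^p$ or $h^p$, with $p\le2$ | $Z_0=L^2$ |
| $Y=L^p$ with $p>2$ | $Z_0=L^{p'}$ |
| $Y=bmo$ | $Z_0=h^1$ |

Let $t_j\in(0,2]$ be the exponent of $Z_j$. For $P\in C^\infty(\mathbb T^n)$, where $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, let $\|P\|_{X(\mathbb T)}$ be the usual quasi-norm if $X$ is a Lebesgue space, and $\|\eta P\|_X$ otherwise. In all cases it is comparable to $\|\eta P\|_X$. Define
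$$[V]=\sup\big\{\Lambda_V(\hat P_0,\dots,\hat P_N):\ P_j\in C^\infty(\mathbb T^n),\ \|P_j\|_{Z_j(\mathbb T)}\le1\big\}.$$

**Theorem 1.** *For every weight $V$ the following are equivalent.*

(a) *$\|T_\sigma\|<\infty$ for all $\sigma\in S^V_{0,0}$.*

(b) *$\|T_\sigma\|<\infty$ for all $x$-independent $\sigma\in S^V_{0,0}$.*

(c) *$1/r\le\sum_{j=1}^N1/r_j$ and $[V]<\infty$.*

The case $X_1=\dots=X_N=Y=L^2$ is the main theorem of [1]. One should not expect a simple size condition in general. For $N=1$, $X_1=L^2$, $Y=L^p$ and $2<p<\infty$, the condition $[\mathbf 1_\Gamma]<\infty$ says exactly that $\Gamma$ is a $\Lambda(p)$ set. The next two theorems evaluate $[V]$ in the two settings studied before.

### 1.3. The optimal rearrangement-invariant class

Suppose that $Z_j=L^{t_j}$ for all $j$. Define $q\in[1,\infty]$ by
$$\frac1q=\max_{J\subset\{0,\dots,N\},\ |J|\ge2}\ \frac{\big(\sum_{j\in J}1/t_j\big)-1}{|J|-1}.\tag{1}$$
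Let $V^*(1)\ge V^*(2)\ge\cdots$ be the decreasing rearrangement of $V$, and put $v_k=2^{k/q}V^*(2^k)$ for $k\ge0$. Exactly one of the following cases occurs.

| Case | $\Vert V\Vert_E$ | Space $E$ |
|---|---|---|
| (i) $q\notin\{t_0,\dots,t_N\}$ | $\sup_k v_k$ | $\ell^{q,\infty}$ |
| (ii) $q\in\{t_0,\dots,t_N\}$ and all $t_j>1$ | $\sup_{L\ge0}\big(\sum_{k=L}^{2L}v_k^{q'}\big)^{1/q'}$ | strictly between $\ell^{q,q'}$ and $\ell^{q,\infty}$ |
| (iii) exactly one $t_j$ equals $1$ | $\big(\sum_kv_k^{q'}\big)^{1/q'}$ | $\ell^{q,q'}$ |
| (iv) at least two $t_j$ equal $1$ | $\sum_kv_k$ | $\ell^1$ |

**Theorem 2.** *We have $\sup_\pi[V\circ\pi]\approx\|V\|_E$, where $\pi$ ranges over the bijections of $(\mathbb Z^n)^N$. Moreover, $[V\circ\pi]<\infty$ for every $\pi$ if and only if $\|V\|_E<\infty$.*

For example, consider $L^{p_1}\times L^{p_2}\to L^p$ with $1<p_1,p_2<2$ and $1/p=1/p_1+1/p_2\ge3/2$. Here [2] gives the class $\ell^q$ with $1/q=1/p-1$. If $p<2/3$, the optimal class is $\ell^{q,\infty}$. If $p=2/3$, we are in case (ii) with $q=2$. Then $V^*(m)=(m\log(1+m))^{-1/2}$ guarantees boundedness, while $V^*(m)=m^{-1/2}$ does not.

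**Corollary.** *The condition*
$$\Lambda_V(A_0,\dots,A_N)\lesssim\prod_{j=0}^N\|A_j\|_{\ell^{t_j'}},\tag{2}$$
*which for $N=2$ is the sufficient condition of [2, Theorem 1.4], is equivalent to $[V]<\infty$ for all weights $V$ if and only if every $t_j$ belongs to $\{1,2\}$.*

### 1.4. Radial weights

The reduced spaces are again arbitrary. Put
$$m_*=n-\sum_{j=0}^N\frac n{t_j},\qquad \frac1\tau=\Big(1-\sum_{j:\,Z_j\ne L^1}\frac1{t_j}\Big)_+ .$$

**Theorem 3.** *If $V(\nu)=w_k$ whenever $2^k\le\langle\nu\rangle<2^{k+1}$, then $[V]\approx\|2^{-km_*}w_k\|_{\ell^\tau_k}$.*

Theorems 1 and 3 recover the main theorem of [3] and decide the Lebesgue endpoints. Let $1\le p_j\le\infty$ and $1/p\le\sum1/p_j$. Then all operators of the critical class $S^{m_*}_{0,0}$ map $\prod_j L^{p_j}$ to $L^p$ **if and only if at least two of the conditions $p_1>1,\dots,p_N>1,\ p<\infty$ hold.** In particular, if $p<\infty$, all inputs but one may lie in $L^1$ rather than $h^1$.

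### 1.5. Symbols of limited smoothness

A continuous $W:(\mathbb R^n)^N\to(0,\infty)$ is *moderate* if $W(\xi+\zeta)\le CW(\xi)\langle\zeta\rangle^C$. We define $[W]$ by restricting $W$ to the lattice. Let $a=2$ if $Z_0=L^2$, and $a=\infty$ otherwise. Set
$$\|\sigma\|_W=\sup_{\lambda\in\mathbb Z^n,\ \nu}W(\nu)^{-1}\big\|\,\|\sigma(x,\cdot)\|_{L^2(\nu+Q^N)}\big\|_{L^a_x(\lambda+Q)} .$$
Let $\{\psi_k\}_{k\ge0}$ be a standard Littlewood–Paley partition of unity on $\mathbb R^n$. Put $\Delta_{\mathbf k}=\psi_{k_0}(D_x)\prod_{j\ge1}\psi_{k_j}(D_{\xi_j})$. For $\mathbf s\in[0,\infty)^{N+1}$ define
$$\|\sigma\|_{W,\mathbf s}=\big\|2^{\mathbf s\cdot\mathbf k}\|\Delta_{\mathbf k}\sigma\|_W\big\|_{\ell^{\min(1,r)}_{\mathbf k}} .$$
Finally, let $b_j=\max(1,t_j)$ and $\delta_j=(1/b_j-1/r_j)_+$.

**Theorem 4.** *Let $Y\ne bmo$, and let $W$ be moderate with $[W]<\infty$.*

(a) *Suppose that $s_0\ge n/\max(2,p)$ and*
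$$s_j\ge n\delta_j\quad(1\le j\le N),\qquad\sum_{j=1}^N\min\Big(\frac1{r_j},\frac{s_j}n-\delta_j\Big)\ge\frac1r.\tag{3}$$
*Then $\|T_\sigma\|\lesssim[W]\,\|\sigma\|_{W,\mathbf s}$ for all $\sigma\in L^\infty$.*

(b) *Suppose that each $j\ge1$ satisfies $t_j=2$ or $r_j\le b_j$. This holds when the inputs are $L^2$-based amalgam spaces, $L^{p_j}$, $h^{p_j}$ or $bmo$. Then the estimate in (a) implies (3).*

(c) *For $W=\langle\xi\rangle^m$ with $m\le m_*$, the estimate in (a) implies $s_0\ge n/\max(2,p)-(m_*-m)$. Hence the threshold for $s_0$ in (a) cannot be lowered.*

Part (a) contains [1, Theorems 5.3 and 6.1]. It extends Kato's theorem [5, Theorem 1.2] from power weights to every moderate weight for which the smooth symbols give bounded operators.

**Method.** The reduction to band-limited symbols goes back to Boulkhemair [14], and the frequency decomposition to Sugimoto [15]. Both are used in [1, 5]. Testing on periodic functions follows [1, 4, 6]. We avoid the embeddings into Wiener amalgam spaces used in [2, 3, 5], which lose information. Instead we measure Fourier coefficients in a lattice norm adapted to $[V]$, and prove a square function inequality for that norm.

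## 2. Preliminaries

We use the following standard facts [10, 11].

* **(F1)** For each of our spaces $X$ there is $K$ such that $\|\phi f\|_X\lesssim\|\phi\|_{C^K}\|f\|_X$. If $f$ is supported in $\mu+[-1,1]^n$, the $C^K$ norm may be taken over $\mu+[-2,2]^n$.
* **(F2)** For bounded $f$ with such a support and $p\le1$, we have $\|f\|_{L^p}\lesssim\|f\|_{h^p}\lesssim\|f\|_{L^2}\lesssim\|f\|_{bmo}\lesssim\|f\|_{L^\infty}$.
* **(F3)** $bmo$ is the dual of $h^1$, and $\mathcal S$ is dense in $h^1$.

Let $Z$ be a reduced space with exponent $t$. For a sequence $A$ on $\mathbb Z^n$ define
$$\|A\|_{\hat Z}=\sup\Big\{\sum_kw(k)|A(k)|:\ w\ge0,\ \sum_kw(k)|\hat P(k)|\le\|P\|_{Z(\mathbb T)}\text{ for all }P\in C^\infty(\mathbb T^n)\Big\}.$$
This norm is monotone in $|A|$ and satisfies Minkowski's integral inequality. For $Z=L^2$ it is the $\ell^2$ norm. Clearly $\|\hat P\|_{\hat Z}\le\|P\|_{Z(\mathbb T)}$. Periodization and (F1) therefore give
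$$\big\|\hat u|_{\mathbb Z^n}\big\|_{\hat Z}\lesssim\|u\|_Z\quad\text{for smooth $u$ supported in }\mu+[-1,1]^n.\tag{4}$$

**Lemma 5.**

(a) *$\Lambda_V(A_0,\dots,A_N)\le[V]\prod_j\|A_j\|_{\hat Z_j}$.*

(b) *With $b=\max(1,t)$, we have $\big\|(\sum_i|\hat P_i|^2)^{1/2}\big\|_{\hat Z}\lesssim\big(\sum_i\|P_i\|_{Z(\mathbb T)}^b\big)^{1/b}$.*

(c) *If $w\ge0$ and $\sum w|\hat P|\le\|P\|_{X_j(\mathbb T)}$ for all $P$, then $\sum w|\hat P|\lesssim\|P\|_{Z_j(\mathbb T)}$ for all $P$.*

*Proof.* (a) As a function of any one argument $A$, the form is $\sum w|A|$ for some $w\ge0$. Start from the inequality defining $[V]$, and replace $\hat P_j$ by $A_j$ one argument at a time.

(b) By monotone convergence we may assume that the family is finite. For $b=1$ use the triangle inequality. Otherwise $Z=L^b$ with $1<b\le2$. With random signs $\epsilon_i$, Khintchine's inequality gives $(\sum|\hat P_i|^2)^{1/2}\lesssim\mathbb E|\sum\epsilon_i\hat P_i|$ pointwise. So the left side is at most a constant times
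$$\mathbb E\Big\|\sum\epsilon_iP_i\Big\|_{L^b}\le\Big\|\Big(\sum|P_i|^2\Big)^{1/2}\Big\|_{L^b}\le\Big(\sum\|P_i\|_{L^b}^b\Big)^{1/b}.$$

(c) This is the classical Orlicz–Paley–Sidon argument. If $X_j\ne Z_j$, then $Z_j=L^2$ and $\|P\|_{X_j(\mathbb T)}\lesssim\|P\|_\infty$. By duality, every finite sum $\sum\pm w(k)e_k$ has $L^1$ norm $O(1)$. Khintchine's inequality gives $\|w\|_{\ell^2}\lesssim1$. ∎

**Lemma 6.** *Let $\Psi\in C_c^\infty(\mathbb R^d)$ and $\Psi_h=\sum_{k\in\mathbb Z^d}\Psi(2^{-h}k)e_k$. If $Z=h^t$, assume that $\Psi$ vanishes near $0$. Then, on $\mathbb T^d$ and for finitely supported $c$,*
$$\Big\|\sum_{h\ge0}c_h2^{hd(1/t-1)}\Psi_h\Big\|_{Z(\mathbb T)}\lesssim\|c\|_{\ell^t}.$$

*Proof.* The function $2^{hd(1/t-1)}\Psi_h$ is the periodization of $u_h=2^{hd/t}\check\Psi(2^h\cdot)$.

If $t\le1$, then $\|u_h\|_Z\lesssim1$ by scaling; in the Hardy case we use $\check\Psi\in H^t\subset h^t$. The $t$-th power of the quasi-norm of the periodization is $\lesssim\sum_\mu\|\eta_\mu u_h\|_Z^t\lesssim1$. The $t$-triangle inequality finishes this case.

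If $t>1$, use $|\Psi_h(x)|\lesssim2^{hd}\langle2^hx\rangle^{-d}$ on $[-\frac12,\frac12]^d$. For $|x|\approx2^{-i}$ the sum is then
$$\lesssim2^{id/t}\sum_h|c_h|\min\big(2^{(h-i)d/t},2^{-(h-i)d/t'}\big).$$
Integrate over these shells and apply Young's inequality. ∎

**Lemma 7.** *Let $W$ be moderate and $R_j\ge1$. Suppose that $\sigma$ is smooth and bounded, and that $\|\partial_x^{\alpha_0}\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}\sigma\|_W\le C_\alpha\prod_{j=0}^NR_j^{|\alpha_j|}$ for all $\alpha$. Then $\|\sigma\|_{W,\mathbf s}\lesssim\prod_jR_j^{s_j+\varepsilon}$ for every $\mathbf s$ and every $\varepsilon>0$.*

*Proof.* Translation by $z$ has norm $\lesssim\langle z\rangle^C$ with respect to $\|\cdot\|_W$. Hence, for $\phi\in\mathcal S$, the operator $\phi(2^{-k}D)$ acting in any one variable is bounded uniformly in $k\ge0$.

In each variable with $2^{k_j}>R_j$, write $\psi_{k_j}(D)=2^{-2Lk_j}\phi(2^{-k_j}D)(-\Delta)^L$ with $\phi\in\mathcal S$. This gives $\|\Delta_{\mathbf k}\sigma\|_W\lesssim\prod_j\min(1,R_j2^{-k_j})^{2L}$. Take $L$ large and sum over $\mathbf k$. ∎

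## 3. Sufficiency

Choose $\chi\in\mathcal S(\mathbb R^n)$ with spectrum in the unit ball and no zeros on $[-1,1]^n$. Put $\kappa=\eta/\chi$ and $\square_k=\kappa(D-k)$.

**Lemma 8.** *Let $1\le j\le N$, $R\ge1$, $r_j\le\rho\le\infty$ and $f\in\mathcal S$. For $\lambda\in\mathbb Z^n$, let $B_\lambda$ be the ball with center $\lambda$ and radius $(2+\sqrt n)R$, and put $A_\lambda(k)=\|\square_kf\|_{L^2(B_\lambda)}$. Then*
$$\big\|\,\|A_\lambda\|_{\hat Z_j}\big\|_{\ell^\rho_\lambda}\lesssim R^{n(\delta_j+1/\rho)}\|f\|_{(X_j,\ell^{r_j})}.$$

*Proof.* Write $f=\sum_\mu u_\mu(\cdot-\mu)$ with $u_\mu=\eta f(\cdot+\mu)$. Put $F(\mu)=\|u_\mu\|_{Z_j}$, so that $F(\mu)\lesssim\|\eta_\mu f\|_{X_j}$. Let $M$ be a large integer and $L=2M+n+1$. Integration by parts gives
$$|\square_ku_\mu(y)|\lesssim\langle y\rangle^{-L}U_\mu(k),\qquad U_\mu(k)=\sum_{|\gamma|\le L}\int_{[-1,1]^n}|\partial^\gamma\hat u_\mu(k+\zeta)|\,d\zeta .$$
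By Cauchy–Schwarz, $|\square_kf(y)|^2\lesssim\sum_\mu\langle y-\mu\rangle^{-L}U_\mu(k)^2$. For $y\in B_\lambda$ we have $\langle(\lambda-\mu)/R\rangle\lesssim\langle y-\mu\rangle$. Put $\omega(\mu)=\langle\mu/R\rangle^{-M}$. Integrating in $y$ and using Minkowski's inequality, we get
$$A_\lambda(k)\lesssim\sum_{|\gamma|\le L}\int_{[-1,1]^n}\Big(\sum_\mu\omega(\lambda-\mu)^2|\partial^\gamma\hat u_\mu(k+\zeta)|^2\Big)^{1/2}d\zeta .$$

The number $\partial^\gamma\hat u_\mu(k+\zeta)$ is the $k$-th Fourier coefficient of the periodization of $(-2\pi iz)^\gamma e_{-\zeta}(z)u_\mu(z)$. By (F1), this periodization has $Z_j(\mathbb T)$ quasi-norm $\lesssim F(\mu)$. Put $c=\min(b_j,r_j)$. Lemma 5(b) gives
$$\|A_\lambda\|_{\hat Z_j}\lesssim\|\omega(\lambda-\cdot)F\|_{\ell^{b_j}}\le\big((\omega^c*F^c)(\lambda)\big)^{1/c}.$$
Since $1\le r_j/c\le\rho/c$, Young's inequality bounds the $\ell^\rho$ quasi-norm of the right side by $CR^{n(1/c-1/r_j+1/\rho)}\|F\|_{\ell^{r_j}}$. Finally, $1/c-1/r_j=\delta_j$. ∎

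**Proposition 9.** *Let $Y=L^p$ with $p\ge2$ and $s_*=n/p$, or let $Y=bmo$ and $s_*=n+K$, with $K$ as in (F1) for $h^1$. Let $W$ be moderate, $\rho_j\ge r_j$ and $\sum_{j\ge1}1/\rho_j\ge1/r$. Suppose that the spectrum of $\sigma\in L^\infty$ lies in the product of the balls centered at $0$ with radii $R_0,\dots,R_N\ge1$. Then*
$$\|T_\sigma\|\lesssim[W]\,\|\sigma\|_W\,R_0^{s_*}\prod_{j=1}^NR_j^{n(\delta_j+1/\rho_j)}.$$

*Proof.* **Decomposition.** Put $\sigma_\nu=\sigma\prod_j\chi(\xi_j-\nu_j)$ and $G_\nu=T_{\sigma_\nu}(\square_{\nu_1}f_1,\dots,\square_{\nu_N}f_N)$. Then $T:=T_\sigma(f_1,\dots,f_N)=\sum_\nu G_\nu$, with uniform convergence.

The inverse Fourier transform of $\sigma_\nu(x,\cdot)$ is supported in $\{|z_j|\le2R_j\text{ for all }j\}$. Cauchy–Schwarz and Plancherel therefore give
$$|G_\nu(x)|\le\|\sigma_\nu(x,\cdot)\|_{L^2}\prod_{j=1}^NA_{j,\lambda}(\nu_j)\qquad(x\in\lambda+Q).\tag{5}$$
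Here $A_{j,\lambda}$ is the sequence of Lemma 8 for $f_j$ and $R_j$. Since $\chi$ decays rapidly and $W$ is moderate,
$$\big\|\,\|\sigma_\nu(x,\cdot)\|_{L^2}\big\|_{L^a_x(\lambda+Q)}\lesssim W(\nu)\|\sigma\|_W.\tag{6}$$

**Duality.** Fix $\mu$, and let $g=\eta_\mu h$ with $h\in\mathcal S$ and $\|h\|_{Z_0}\le1$. Take $\varphi\in C_c^\infty$ equal to $1$ on $\{|\zeta|\le2+N\sqrt n\}$, and put $g_k=\varphi((D-k)/R_0)g$. The spectrum of $G_\nu$ lies within distance $R_0+N\sqrt n$ of $-\nu_0$. Hence $\int G_\nu g=\int G_\nu g_{\nu_0}$.

Put $A_{0,\lambda}(k)=\|g_k\|_{L^{a'}(\lambda+Q)}$. By (5), (6), Hölder's inequality and Lemma 5(a),
$$\Big|\int Tg\Big|\lesssim\|\sigma\|_W\sum_\lambda\Lambda_W(A_{0,\lambda},\dots,A_{N,\lambda})\le[W]\,\|\sigma\|_W\sum_\lambda\prod_{j=0}^N\|A_{j,\lambda}\|_{\hat Z_j}.\tag{7}$$

**The factor $j=0$.** Let $\Phi=R_0^n\check\varphi(R_0\cdot)$ and $u_x(z)=\Phi(x-z)g(z)$. Then $|g_k(x)|=|\hat u_x(k)|$, so (4) gives
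$$\|A_{0,\lambda}\|_{\hat Z_0}\lesssim\big\|\,\|u_x\|_{Z_0}\big\|_{L^{a'}_x(\lambda+Q)}.$$
Here we used Minkowski's inequality if $a'=1$. If $a'=2$, the norm is the $\ell^2$ norm and we used Fubini's theorem.

If $Z_0=L^{p'}$, then $a'\le p'$. For any $M$, the right side is thus at most
$$\|g\|_{p'}\sup_{z\in\operatorname{supp}g}\|\Phi(\cdot-z)\|_{L^{p'}(\lambda+Q)}\lesssim R_0^{n/p}\langle\lambda-\mu\rangle^{-M}.$$
If $Z_0=h^1$, then (F1) bounds it by $CR_0^{n+K}\langle\lambda-\mu\rangle^{-M}$.

**Conclusion.** Taking the supremum over $h$ in (7), we obtain
$$\|\eta_\mu T\|_Y\lesssim[W]\,\|\sigma\|_WR_0^{s_*}\sum_\lambda\langle\lambda-\mu\rangle^{-M}\prod_{j=1}^N\|A_{j,\lambda}\|_{\hat Z_j}.$$
Choose $M>n/\min(1,r)$ and take the $\ell^r_\mu$ quasi-norm. Hölder's inequality and Lemma 8 finish the proof. ∎

**Proof of Theorem 4(a).** If $Z_0=L^2$, then by (F2) and Hölder's inequality it suffices to treat $Y=L^2$. So we may assume that $Y=L^p$ with $p\ge2$.

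Put $1/\rho_j=\min(1/r_j,s_j/n-\delta_j)$. Apply Proposition 9 to $\Delta_{\mathbf k}\sigma$ with $R_j=2^{k_j+1}$, and sum using the $\min(1,r)$-triangle inequality. The partial sums over $\max_jk_j\le L$ are convolutions of $\sigma$ with a Schwartz approximate identity, so they converge to $\sigma$ boundedly almost everywhere. The corresponding outputs converge in $L^1_{\rm loc}$. By duality, each norm $\|\eta_\mu\,\cdot\,\|_Y$ is lower semicontinuous for this convergence. This proves (a). The same proof covers $Y=bmo$ when $s_0\ge n+K$. ∎

**Proof of (c)⇒(a) in Theorem 1.** As in [1], put $W(\xi)=\sum_\nu V(\nu)\langle\xi-\nu\rangle^{-M}$ with $M$ large. Then $W$ is moderate and $W(\nu)\ge V(\nu)$.

Translating $V$ amounts to modulating the $P_j$, so (F1) gives $[V(\cdot-\nu)]\lesssim\langle\nu\rangle^C[V]$. Hence $[W]\lesssim[V]$ for large $M$. By Lemma 7, every $\sigma\in S^V_{0,0}$ satisfies $\|\sigma\|_{W,\mathbf s}<\infty$ for all $\mathbf s$. For large $\mathbf s$, condition (3) reduces to $\sum1/r_j\ge1/r$, and the preceding proof applies. ∎

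## 4. Necessity

Fix $\vartheta\in C_c^\infty((-\frac12,\frac12)^n)$ equal to $1$ on $[-\frac14,\frac14]^n$. Fix $\theta\in\mathcal S$ with spectrum in $[-\frac14,\frac14]^n$ and no zeros on $[-2,2]^n$. By (F1), for all our spaces $X$ and all $\rho$,
$$\|\theta^lP\|_{(X,\ell^\rho)}\approx\|P\|_{X(\mathbb T)},\qquad\|e_kF(\cdot/R)\|_{(X,\ell^\rho)}\approx R^{n/\rho}.\tag{8}$$
Here $1\le l\le N$, $k$ is fixed, $F\in\mathcal S$ has $F(0)\neq0$, and $R$ is large. The upper bounds follow from rapid decay. The lower bounds follow by dividing by $\theta^l$ near $0$, or by $e_kF(\cdot/R)$ near each $\mu$ with $|\mu|\le cR$.

**End of the proof of Theorem 1.** Clearly (a) implies (b). Assume (b).

Choose $\nu$ with $V(\nu)>0$. Take $\sigma=\prod_j\vartheta(\xi_j-\nu_j)$ and $f_j=e_{\nu_j}\theta(\cdot/R)$. The output is $e_{-\nu_0}\theta(\cdot/R)^N$. Letting $R\to\infty$ in (8) gives $1/r\le\sum1/r_j$.

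For $\epsilon\in\ell^\infty$ put $\sigma_\epsilon=\sum_\nu\epsilon_\nu V(\nu)\prod_j\vartheta(\xi_j-\nu_j)\in S^V_{0,0}$. For fixed Schwartz inputs, the output depends continuously on $\epsilon$ in the topology of $\mathcal S$. So the sets $\{\epsilon:\|T_{\sigma_\epsilon}\|\le M\}$ are closed, and Baire's theorem gives $\|T_{\sigma_\epsilon}\|\le C\|\epsilon\|_\infty$. We have
$$T_{\sigma_\epsilon}(\theta P_1,\dots,\theta P_N)=\theta^N\sum_\nu\epsilon_\nu V(\nu)\prod_{j=1}^N\hat P_j(\nu_j)\,e_{-\nu_0}.$$
Put $d_k=\sum_{\nu:\,\nu_0=k}V(\nu)\prod_{j\ge1}|\hat P_j(\nu_j)|$. Choosing the phases of $\epsilon_\nu$ and using (8), we get
$$\Big\|\sum_k\omega_kd_ke_{-k}\Big\|_{Y(\mathbb T)}\lesssim\prod_{j=1}^N\|P_j\|_{X_j(\mathbb T)}\qquad\text{whenever }|\omega_k|\le1 .$$

If $Z_0=L^2$, then (F2) and Khintchine's inequality bound $\|d\|_{\ell^2}$ by a constant times the right side. Otherwise we integrate against $P_0$ and choose unimodular $\omega_k$ with $\omega_k\hat P_0(k)\ge0$; for $Y=bmo$ this uses (F1) and (F3). In both cases
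$$\Lambda_V(\hat P_0,\dots,\hat P_N)\lesssim\|P_0\|_{Z_0(\mathbb T)}\prod_{j=1}^N\|P_j\|_{X_j(\mathbb T)}.$$
Lemma 5(c), applied to one argument at a time, replaces each $X_j$ by $Z_j$. Thus $[V]<\infty$. ∎

**Proof of Theorem 4(b).** The hypothesis gives $\delta_j=(1/2-1/r_j)_+$. Let $J\subset\{1,\dots,N\}$, let $R$ be large, and let $R'\in\{1,R\}$. Take $\sigma=\vartheta(x/R')\prod_jm_j(x,\xi_j)$ with the following factors and inputs.

| Index | $m_j$ | $f_j$ | $m_j(x,D)f_j$ |
|---|---|---|---|
| $j\notin J$ | $\vartheta(\xi_j)$ | $\theta(x/R')$ | $\theta(x/R')$ |
| $j\in J$, $r_j<2$ | $e^{-2\pi ix\cdot\xi_j}\vartheta(\xi_j)$ | $\theta(x)$ | $\theta(0)$ |
| $j\in J$, $r_j\ge2$ | $R^{n/2}\vartheta(R\xi_j)$ | $\theta(x/R)$ | $R^{n/2}\theta(x/R)$ |

Lemma 7 applies with $R_j=R$ for $j\in J$ and all other $R_j=1$. The assumed estimate and (8) give, for every $\varepsilon>0$,
$$(R')^{n/r-\sum_{j\notin J}n/r_j}\lesssim R^{\sum_{j\in J}(s_j-n\delta_j)+\varepsilon}.$$
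Taking $R'=1$ and $J=\{j\}$ gives $s_j\ge n\delta_j$. Taking $R'=R$ and $J=\{j:s_j/n-\delta_j<1/r_j\}$ gives the remaining inequality in (3). ∎

**Proof of Theorem 4(c).** Let $R=2^h$, $|\epsilon_\nu|\le1$, and
$$\sigma=R^m\vartheta(x)\,e^{-2\pi ix\cdot(\xi_1+\dots+\xi_N)}\sum_{|\nu_1|,\dots,|\nu_N|\le R}\epsilon_\nu\prod_j\vartheta(\xi_j-\nu_j).$$
Since $m\le m_*\le0$, Lemma 7 gives $\|\sigma\|_{W,\mathbf s}\lesssim R^{s_0+\varepsilon}$. On the inputs $\theta P_j$ the output is $R^m\theta(0)^N\vartheta(x)\sum\epsilon_\nu\prod_j\hat P_j(\nu_j)$. Choosing phases and using Lemma 5(c), we find
$$R^m\prod_{j=1}^N\sum_{|k|\le R}|\hat P_j(k)|\lesssim R^{s_0+\varepsilon}\prod_{j=1}^N\|P_j\|_{Z_j(\mathbb T)}.$$
Take $P_j=\Psi_h$ from Lemma 6, with $\Psi\neq0$ supported in $\{\frac12\le|\xi|\le1\}$. Letting $h\to\infty$ and $\varepsilon\to0$ gives
$$s_0\ge m+\sum_{j\ge1}\frac n{t_j}=m-m_*+\frac n{\max(2,p)}.\qquad∎$$

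## 5. Proof of Theorem 2

Put $\alpha_j=1-1/t_j$ and $\beta=1-1/q$. For $J\subset\{0,\dots,N\}$ define
$$\gamma(J)=\beta+\sum_{j\in J}(\alpha_j-\beta).$$
By (1), $\gamma(J)\ge0$ for all $J$, with equality for some $J$ with $|J|\ge2$. The set $J_-=\{j:t_j<q\}$ minimizes $\gamma$, so $\gamma(J_-)=0$. Every other minimizer is obtained from $J_-$ by adding indices with $t_j=q$.

In case (i), $J_-$ is the only zero of $\gamma$. Hence $|J_-|\ge2$, $\beta=\gamma(\emptyset)>0$, and $\alpha_j=\gamma(\{j\})>0$ for all $j$. This shows that the four cases are disjoint. In cases (ii) and (iii), $q$ is one of the $t_j$ and $1<q\le2$. We have $|J_-|\ge2$ in case (ii) and $|J_-|=1$ in case (iii). In case (iv), $q=1$.

By monotone convergence, it suffices to prove the norm equivalence for finitely supported $V$.

### Upper bounds

Let $\|P_j\|_{L^{t_j}}\le1$, so that $|\hat P_j|\le1$. Put $G(\nu)=\prod_{j=0}^N|\hat P_j(\nu_j)|$. We must bound $\sum VG$. Case (iv) follows from $G\le1$.

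For $t_j>1$, order the nonzero Fourier coefficients of $P_j$ by decreasing modulus. Let $\Gamma_{j,k}$ be the set of frequencies with rank in $[2^k,2^{k+1})$. Paley's inequality [13, Chapter XII, §5] states that $\sum_m m^{t-2}\hat P^*(m)^t\lesssim\|P\|_t^t$ for $1<t\le2$. With $a_{j,k}=2^{k\alpha_j}\hat P_j^*(2^k)$ it gives
$$|\Gamma_{j,k}|\le2^k,\qquad|\hat P_j|\le2^{-k\alpha_j}a_{j,k}\ \text{ on }\Gamma_{j,k},\qquad\|a_j\|_{\ell^2}\le\|a_j\|_{\ell^{t_j}}\lesssim1 .$$

In cases (i) and (ii), split the support of $G$ into the disjoint sets
$$S_{\mathbf k}=\{\nu:\nu_j\in\Gamma_{j,k_j}\text{ for }0\le j\le N\}.$$
The problem is symmetric in the indices $0,\dots,N$, so it suffices to sum over $k_0\ge\dots\ge k_N$. Then $|S_{\mathbf k}|\le2^{k_1+\dots+k_N}$. Put $k_{N+1}=0$ and $\gamma_i=\gamma(\{0,\dots,i\})$. Summation by parts gives
$$|S_{\mathbf k}|^\beta\sup_{S_{\mathbf k}}G\le2^{-\sum_{i=0}^N\gamma_i(k_i-k_{i+1})}\prod_{j=0}^Na_{j,k_j}.\tag{9}$$
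All $\gamma_i$ are nonnegative, and $\gamma_0=\alpha_0>0$.

**Case (i).** Since $\sum_SV\lesssim\|V\|_E|S|^\beta$, it suffices to sum the right side of (9). Use the gaps $k_i-k_{i+1}\ge0$ as summation variables. At most one $\gamma_i$ vanishes, and its index satisfies $i\ge1$. If there is one, sum first over that gap with the other gaps fixed. Both $k_0$ and $k_1$ move with it, so Cauchy–Schwarz applied to $a_0$ and $a_1$ gives a uniform bound. The remaining sums are geometric.

**Preparation for (ii) and (iii).** Replace every $t_j>q$ by $q$. This does not increase the norms of the $P_j$, and it preserves $\gamma\ge0$. Now $\|a_j\|_{\ell^q}\lesssim1$ whenever $t_j>1$.

For finitely supported $U\ge0$ write $\|U\|_{q,q'}^{q'}=\sum_mm^{q'-2}U^*(m)^{q'}$. We claim that for disjoint finite sets $S_i$,
$$\sum_i\sum_{S_i}UG\lesssim\|U\|_{q,q'}\Big(\sum_i\big(|S_i|^\beta\sup_{S_i}G\big)^q\Big)^{1/q}.\tag{10}$$
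Indeed, let $m(\nu)$ be the rank of $\nu$ in a decreasing ordering of $U$. Since $q\le2$, Hölder's inequality gives
$$\sum_SU\le\Big(\sum_{\nu\in S}m(\nu)^{q'-2}U(\nu)^{q'}\Big)^{1/q'}\Big(\sum_{m\le|S|}m^{q-2}\Big)^{1/q}.$$
The last factor is $\lesssim|S|^\beta$. Hölder's inequality in $i$ now proves (10).

**Case (iii).** By symmetry assume $t_0=1$, so that all other $t_j$ now equal $q$. Use $|\hat P_0|\le1$, and apply (10) to the sets $\Gamma_{1,k_1}\times\dots\times\Gamma_{N,k_N}$. This gives
$$\sum VG\lesssim\|V\|_{q,q'}\prod_{j\ge1}\|a_j\|_{\ell^q}\lesssim\|V\|_E.$$

**Case (ii).** Fix $k_0\ge k_1$, and let $\Omega$ be the union of the $S_{\mathbf k}$ with $k_1\ge k_2\ge\dots\ge k_N$. Then $|\Omega|\le2^{N(k_1+1)}$. Write $V\mathbf 1_\Omega=V'+V''$, where $V'$ retains the $2^{k_1}$ largest values.

We have $\sum V'\lesssim2^{k_1\beta}\|V\|_E$ and $\sup_\Omega G\le2^{-\alpha_0k_0-\alpha_1k_1}a_{0,k_0}a_{1,k_1}$. Since $\beta\le\alpha_0+\alpha_1$,
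$$\sum V'G\lesssim\|V\|_E\,2^{-\alpha_0(k_0-k_1)}a_{0,k_0}a_{1,k_1}.\tag{11}$$
Next, $(V'')^*(m)\le V^*(m+2^{k_1})$ and $q'\ge2$. Therefore
$$\|V''\|_{q,q'}^{q'}\le\sum_{2^{k_1}<m\le|\Omega|}m^{q'-2}V^*(m)^{q'}\lesssim\sum_{k=k_1}^{N(k_1+1)}v_k^{q'}\lesssim\|V\|_E^{q'}.$$
The last step holds because the range of $k$ is covered by $O_N(1)$ intervals $[L,2L]$.

By (9), (10) and $\|a_j\|_{\ell^q}\lesssim1$ for $j\ge2$, estimate (11) also holds for $V''$. Sum over $k_0\ge k_1$ using Cauchy–Schwarz and Young's inequality. This completes the upper bounds.

### Lower bounds

Let $\mathbf e=(1,0,\dots,0)\in\mathbb Z^n$. We use Lemma 6 with $d=1$, $\Psi\ge0$ and $\Psi=1$ on $[-N,N]$. We regard $\Psi_h$ as a function of the first coordinate on $\mathbb T^n$.

Take $J$ with $|J|\ge2$ and $\gamma(J)=0$, an index $j_*\in J$, and an integer $L\ge0$. Put
$$S=\big\{\nu:\ \nu_j\in\{1,\dots,2^L\}\mathbf e\ \text{ for }j\in J\setminus\{j_*\},\quad\nu_j=0\ \text{ for }j\notin J\big\}.$$
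Then $|S|=2^{L(|J|-1)}$, and $|\nu_{j_*}|\le N2^L$ on $S$. Let $\pi$ place the $|S|$ largest values of $V$ on $S$. Test with $P_j=\Psi_L$ for $j\in J$, and $P_j=1$ otherwise. The product of the norms is $\lesssim2^{L\sum_J\alpha_j}=|S|^\beta$. Hence
$$[V\circ\pi]\gtrsim|S|^{-\beta}\sum_{m\le|S|}V^*(m).$$
Letting $L\to\infty$ proves case (iv). Since $v_{k+1}\le2v_k$, we also get $\sup_\pi[V\circ\pi]\gtrsim\sup_kv_k$ in all cases. This proves case (i).

In cases (ii) and (iii), choose $i$ with $t_i=q$. Take $J=J_-\cup\{i\}$ and $j_*\in J_-$, and put $l=|J_-|-1$. Arrange the values of $V$ on $S$ so that they decrease as $|\nu_i|$ increases. Then the subset $\{|\nu_i|\le2^h\}$ of $S$ carries the $2^{h+lL}$ largest values, for each $0\le h\le L$.

Keep the other $P_j$ as above, but take
$$P_i=\sum_{h=0}^Lc_h2^{-h\beta}\Psi_h,\qquad c_h\ge0,\quad\|c\|_{\ell^q}\le1 .$$
Lemma 6 gives $\|P_i\|_q\lesssim1$. The product of the other norms is $\lesssim2^{lL\beta}$, because $\gamma(J_-)=0$. Thus
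$$[V\circ\pi]\gtrsim2^{-lL\beta}\sum_{h=0}^Lc_h2^{-h\beta}\,2^{h+lL}V^*(2^{h+lL})=\sum_{h=0}^Lc_hv_{h+lL}.$$
Taking the supremum over $c$ gives
$$\sup_\pi[V\circ\pi]\gtrsim\Big(\sum_{k=lL}^{(l+1)L}v_k^{q'}\Big)^{1/q'}.$$
In case (iii), $l=0$ and we let $L\to\infty$. In case (ii), $l\ge1$, and each $[L',2L']$ with $L'$ large is covered by $O_N(1)$ intervals $[lL,(l+1)L]$. Bounded $L'$ are handled by the bound for $\sup_kv_k$. This proves the norm equivalence.

### A single bad rearrangement

Suppose that $\|V\|_E=\infty$. Since $V$ is bounded, the norm remains infinite when finitely many values are removed. So there are disjoint finite sets $S_i$ with $\|V\mathbf 1_{S_i}\|_E\to\infty$. After discarding every other set, their union has infinite complement.

Rearrange each $V\mathbf 1_{S_i}$ so that $[\,\cdot\,]$ is comparable to its $E$-norm. For Lebesgue spaces $[\,\cdot\,]$ is translation invariant. We may therefore translate these rearrangements so that they occupy disjoint sets whose union has infinite complement. Extending to a bijection $\pi$ gives $[V\circ\pi]=\infty$. ∎

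**Proof of the Corollary.** Condition (2) always implies $[V]<\infty$, by the Hausdorff–Young inequality. If all $t_j\in\{1,2\}$, the converse follows from Parseval's identity, together with Fejér kernels in the $L^1$ arguments.

Otherwise, let $1<t_i<2$ and pick $j\ne i$. Consider weights supported where $\nu_l=0$ for all $l\notin\{i,j\}$. Both conditions then reduce to the case $N=1$, with $1/q=1/t_i+1/t_j-1\in(0,1)$. Condition (2) means $V\in\ell^q$. Theorem 2 admits all of $\ell^{q,\infty}$ if $t_j>1$. If $t_j=1$, then $q=t_i<2$ and it admits all of $\ell^{q,q'}$. Both spaces are strictly larger than $\ell^q$. ∎

## 6. Proof of Theorem 3

Let $D_k=\{\nu:2^k\le\langle\nu\rangle<2^{k+1}\}$.

**Upper bound.** Let $Z$ be a reduced space with exponent $t$, let $\|P\|_{Z(\mathbb T)}\le1$, and put
$$y_h=2^{hn(1/2-1/t)}\|\hat P\|_{\ell^2(2^h\le\langle\cdot\rangle<2^{h+1})}.$$
If $Z=L^1$, then clearly $\|y\|_{\ell^\infty}\lesssim1$. We claim that $\|y\|_{\ell^t}\lesssim1$ in all other cases.

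For $t=2$ this is Parseval's identity. For $t<2$ we use Jawerth's embedding $Z=F^0_{t,2}\hookrightarrow B^{n/2-n/t}_{2,t}$ [12]. It says that, for $u=\eta P$, the sequence
$$\tilde y_h=2^{hn(1/2-1/t)}\|\hat u\|_{L^2(2^h\le\langle\cdot\rangle<2^{h+1})}$$
has $\ell^t$ quasi-norm $O(1)$. Since $u$ has fixed compact support, $\hat u$ equals its convolution with a fixed Schwartz function. Hence, for every $M$ and $l\in\mathbb Z^n$,
$$|\hat P(l)|^2=|\hat u(l)|^2\lesssim\int|\hat u(\xi)|^2\langle l-\xi\rangle^{-M}d\xi .$$
For large $M$ this gives $y_h\lesssim\sum_{h'}2^{-|h-h'|}\tilde y_{h'}$, which proves the claim.

Put $a_k=\sum_{h\le k+C}2^{(h-k)n/t}y_h$ with $C$ a large constant. Then $a$ satisfies the same $\ell^t$ or $\ell^\infty$ bound as $y$. Moreover,
$$\|\hat P\|_{\ell^1(\langle\cdot\rangle\lesssim2^k)}\lesssim2^{kn/t}a_k,\qquad\|\hat P\|_{\ell^2(\langle\cdot\rangle\approx2^k)}\lesssim2^{kn(1/t-1/2)}a_k .$$

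Let $\nu\in D_k$. Then $\langle\nu_j\rangle\lesssim2^k$ for all $j$. Since $\nu_0+\dots+\nu_N=0$, at least two indices satisfy $\langle\nu_j\rangle\approx2^k$. For each choice of these two indices, apply Cauchy–Schwarz to the corresponding two factors with the other variables fixed. Then sum the other factors in $\ell^1$. Writing $a_{j,k}$ for the sequence attached to $P_j$, we obtain
$$\sum_{\nu\in D_k}\prod_{j=0}^N|\hat P_j(\nu_j)|\lesssim2^{-km_*}\prod_{j=0}^Na_{j,k}.$$
Multiply by $w_k$, sum over $k$, and apply Hölder's inequality.

**Lower bound.** Choose $\varepsilon>0$ small and $k_*$ large, depending only on $n$ and $N$. Then, for $k\ge k_*$, at least $c2^{kNn}$ points of $D_k$ satisfy $\varepsilon2^k\le|\nu_j|\le\varepsilon^{-1}2^k$ for all $0\le j\le N$.

Take $0\le\Psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ equal to $1$ on $\{\varepsilon\le|\xi|\le\varepsilon^{-1}\}$. If $Z_j\ne L^1$, put
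$$P_j=\sum_kc_{j,k}2^{kn(1/t_j-1)}\Psi_k,$$
where $c_j\ge0$ is finitely supported and $\|c_j\|_{\ell^{t_j}}\le1$. If $Z_j=L^1$, let $P_j$ run through the Fejér kernels, so that $\hat P_j\to1$. Lemma 6 gives
$$[V]\gtrsim\sum_{k\ge k_*}2^{-km_*}w_k\prod_{j:\,Z_j\ne L^1}c_{j,k}.$$
The supremum of the right side over the $c_j$ is $\|2^{-km_*}w_k\|_{\ell^\tau(k\ge k_*)}$. For $k<k_*$, testing on single exponentials gives $w_k\lesssim[V]$. ∎
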